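\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{assum}{Assumptions}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}

\title{A Greedy Proof of the Borel Hajnal--Szemer\'edi Theorem}
\author{Claude}
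\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Conley proved a Borel version of the Hajnal--Szemer\'edi theorem: for $k>\Delta$, an aperiodic Borel graph of finite maximum degree $\Delta$ can be partitioned into $k$ independent Borel sets that are pairwise equidecomposable. We give a short, elementary proof. The coloring is produced by the greedy algorithm, whose input is chosen in finitely many steps by an exact form of the method of conditional expectations. The argument involves no recoloring and no invariant measures, and it is independent of the finite theorem. We then prove the stable form of the result, improving its constant from $7^{k+1}$ to $3k^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Borel Hajnal--Szemer\'edi theorem}

A \emphd{$k$-coloring} of a graph $G$ with vertex set $V$ is a map from $V$ to a set of $k$ colors, for which we always use the cyclic group $\Z_k$. The coloring is \emphd{proper} if its fibers, the \emphd{color classes}, are independent. Settling a conjecture of Erd\H{o}s, Hajnal and Szemer\'edi showed that, given more colors than the maximum degree, one can keep the classes balanced:

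\begin{theo}[Hajnal--Szemer\'edi \cite{HS}]\label{theo:HS}
For $k\geq\Delta+1$, every finite graph of maximum degree $\Delta$ has a proper $k$-coloring whose class sizes are within $1$ of each other.
\end{theo}

Shorter proofs were found by Kierstead and Kostochka \cite{KK}, by Kierstead, Kostochka, Mydlarz, and Szemer\'edi \cite{KKMS}, and recently, using an extremal cut, by DeBiasio \cite{DeB}.

Our subject is the analogous statement for \emphd{Borel graphs}, where $V$ is a standard Borel space and adjacency is a Borel relation. The basic existence result here is the following:

\begin{theo}[{Kechris--Solecki--Todorcevic \cite[Proposition 4.6]{KST}}]\label{theo:KST}
A Borel graph of finite maximum degree $\Delta$ has a Borel proper $(\Delta+1)$-coloring.
\end{theo}

\begin{defn}
Borel sets $A$, $B\subseteq V$ are \emphd{$G$-equidecomposable}, written $A\approx B$, if some Borel bijection $A\to B$ keeps every vertex in its connected component. A Borel proper coloring is \emphd{Borel-equitable} if its color classes are pairwise $G$-equidecomposable.
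\end{defn}

Call $G$ \emphd{aperiodic} if it has no finite components. The main purpose of this paper is to give a simple proof of the following theorem.

\begin{theo}[{Borel Hajnal--Szemer\'edi; Bernshteyn--Conley \cite[Theorem 1.5]{BC}}]\label{theo:main}
Every aperiodic Borel graph of finite maximum degree $\Delta$ has a Borel-equitable $k$-coloring for each $k\geq\Delta+1$.
\end{theo}

The only earlier proof we know of is the one in \cite{BC}. It adapts the recoloring argument of \cite{KKMS} to invariant measures and shows that an infinite sequence of recolorings converges. It then treats all measures at once by uniform ergodic decomposition, and handles the rest of the graph through Nadkarni's theorem and the theory of compressible sets.

Our proof needs none of these steps. Give each vertex a random preferred color and run the greedy algorithm. By symmetry, the result is balanced in expectation. We remove the randomness in finitely many rounds, each fixing the preferences on a sparse set. In a round, vertices that have identical influence on the outcome are grouped into teams of $k$, and the members of a team receive $k$ different preferences. This preserves the balance \emph{exactly}. Finitely many vertices in a component may be left without a team. For a finite graph this would spoil the result, but here such vertices let us enumerate their component and color it directly.

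Several of the ingredients are familiar. Random procedures were used to find approximately equitable colorings of finite graphs in \cite{PS,NP}, and it is known that Borel labelings can \emph{approximate} the local statistics of random ones \cite[\S7]{HLS}. Conditional expectations are a standard tool for derandomizing local algorithms; see \cite{GHK} and, for the use of a distance coloring, \cite[\S3.3]{DKM}. Replacing independent labels by labels that are constant on the classes of a distance coloring is a device from \cite{Ber}. Our teams can be seen as a combinatorial counterpart of the purification theorem of Dvoretzky, Wald, and Wolfowitz \cite{DWW}. None of these results is assumed below.

\subsection{Stability}

A probability measure $\mu$ on $V$ is \emphd{$G$-invariant} if it gives equal measure to $G$-equidecomposable sets. It is \emphd{ergodic} if, in addition, each Borel union of components is null or conull. For Borel $k$-colorings $f$ and $g$, proper or not, put
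\[
\disc_\mu(f)\defeq\max_{\alpha\in\Z_k}\left|\mu(f^{-1}(\alpha))-1/k\right|
\qquad\text{and}\qquad
\dist_\mu(f,g)\defeq\mu(\{x: f(x)\neq g(x)\}).
\]
A proper coloring $g$ with $\disc_\mu(g)=0$ is \emphd{$\mu$-equitable}. Bernshteyn and Conley \cite[Theorem 1.6]{BC} proved the next statement with $7^{k+1}$ in place of $3k^2$ and asked whether the constant has to be exponential in $k$. We show that it does not.

\begin{theo}[Stable Borel Hajnal--Szemer\'edi]\label{theo:stable}
Suppose that $f$ is a Borel proper $k$-coloring of an aperiodic Borel graph $G$ of finite maximum degree $\Delta\leq k-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given a $G$-invariant probability measure $\mu$, some $\mu$-equitable $k$-coloring $g$ satisfies
\begin{equation}\label{eq:stable}
\dist_\mu(f,g)\leq 3k^2\cdot\disc_\mu(f).
\end{equation}
\item There is a single Borel-equitable $k$-coloring $g$ that satisfies \eqref{eq:stable} for all ergodic $G$-invariant probability measures $\mu$.
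\end{enumerate}
\end{theo}

For this refinement we do recolor, using the same three local moves as \cite{KKMS,BC}. However, a count of defects replaces the convergence analysis of \cite[\S3.B]{BC}. The construction for (b) never refers to a measure, so ergodic decomposition is unnecessary, and Theorem~\ref{theo:main} takes the place of compressibility.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} proves three short lemmas of a standard kind. Theorem~\ref{theo:main} is proved in Section~\ref{sec:main} and Theorem~\ref{theo:stable} in Section~\ref{sec:stable}. We do not revisit the results of \cite{BC} on colorings with $\Delta$ colors.

\section{Preliminaries}\label{sec:prelim}

In this section, $G$ is a Borel graph of finite maximum degree with vertex set $V$. We fix a Borel linear order on $V$ and use it to make all choices among finitely many options. By the Luzin--Novikov theorem \cite[Theorem 18.10]{Kec}, quantifying over the vertices of a component preserves Borelness. These two remarks account for the routine Borelness checks throughout the paper.

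\subsubsection*{Finite sets}

Let $r\in\N$. Applying Theorem~\ref{theo:KST} to the graph that joins distinct vertices at distance at most $r$, we get a Borel map $c_r$ from $V$ to a finite set that is injective on every set of diameter at most $r$. Write $[G]^{<\infty}$ for the space of nonempty finite sets that lie within one component. A family of such sets is \emphd{separated} if its members are pairwise disjoint and no edge joins two of them.

\begin{lemma}[{cf.\ \cite[Lemma 7.3]{KM}}]\label{lemma:families}
The space $[G]^{<\infty}$ is a union of countably many separated Borel families. Consequently, every Borel family $\mathcal F\subseteq[G]^{<\infty}$ has a maximal disjoint subfamily that is Borel.
\end{lemma}

\begin{proof}
Label each set $S$ by the pair $(r,c_{2r+1}(S))$, where $r$ is its diameter. If $S$ and $S'$ have the same label and are at distance at most $1$, then $c_{2r+1}$ is injective on $S\cup S'$, so $S=S'$. For the second assertion, go through the labels in turn, each time selecting all members of $\mathcal F$ that have the current label and miss the sets selected earlier.
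\end{proof}

\subsubsection*{Cancellation}

For a nonempty finite set $\Omega$ and Borel sets $X$, $Y\subseteq V\times\Omega$, write $X\approx Y$ if some Borel bijection $X\to Y$ keeps the first coordinate in its component. The next lemma is a case of Tarski's cancellation law \cite{Tar} (see also \cite[\S4]{Chen}). We give a direct proof.

\begin{lemma}\label{lemma:cancel}
If $A$, $B\subseteq V$ are disjoint Borel sets with $A\times\Omega\approx B\times\Omega$, then $A\approx B$.
\end{lemma}

\begin{proof}
Take a Borel maximal disjoint family of pairs $\{x,y\}\in[G]^{<\infty}$ with $x\in A$ and $y\in B$. In each component it covers all of $A$ or all of $B$. The two kinds of components can be treated separately, so by symmetry we may assume that $B=B_0\sqcup R$ with $B_0\approx A$. Then there is a bijection $\theta$ witnessing $B\times\Omega\approx B_0\times\Omega$.

Fix $\omega_0\in\Omega$. As $\theta$ is injective and its image misses $R\times\Omega$, the points $\theta^m(x,\omega_0)$, for $x\in R$ and $m\geq1$, are all distinct. For each $x\in R$, choose $\omega\in\Omega$ that occurs infinitely often as the second coordinate of $\theta^m(x,\omega_0)$, put $x$ into a set $R_\omega$, and let $x_1,x_2,\ldots\in B_0$ be the corresponding first coordinates. For fixed $\omega$ these sequences are injective and pairwise disjoint. Shifting $x\mapsto x_1\mapsto x_2\mapsto\cdots$ and fixing the rest of $B_0$ therefore shows that $B_0\sqcup R_\omega\approx B_0$. Absorbing the finitely many sets $R_\omega$ one at a time, we obtain $B\approx B_0\approx A$.
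\end{proof}

\subsubsection*{Components with finitely many marked vertices}

\begin{lemma}\label{lemma:smooth}
Suppose that $G$ is aperiodic of maximum degree $\Delta$ and that a Borel set $Z$ meets every component in a nonempty finite set. Then $G$ has a Borel-equitable $k$-coloring for each $k>\Delta$, and it has no invariant probability measure.
\end{lemma}

\begin{proof}
List each component as $x_0,x_1,\ldots$ in order of distance from its least vertex in $Z$, breaking ties by the linear order. Color the vertices in this order, always choosing, among the colors not yet given to a neighbor, one that has been used least often in the component. Suppose some color is used only $m<\infty$ times in a component. Then it is available to all but finitely many vertices there, and each of these chooses a color used at most $m$ times before. Such a choice can be made at most $k(m+1)$ times, a contradiction. So we can match the $j$-th vertex of one color to the $j$-th vertex of any other, for all $j$.

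The enumeration also partitions $V$ into infinitely many equidecomposable sets, which rules out an invariant probability measure.
\end{proof}

\section{Proof of the Borel Hajnal--Szemer\'edi theorem}\label{sec:main}

\begin{assum}[for \S\ref{sec:main}]
The graph $G$ is Borel and aperiodic, its vertex set is $V$, and all its degrees are less than $k$.
\end{assum}

\subsection{Greedy colorings}

Use Theorem~\ref{theo:KST} to partition $V$ into independent Borel sets $I_1,\ldots,I_k$. Given a Borel map $p\colon V\to\Z_k$ of \emphd{preferences}, color $I_1,\ldots,I_k$ in turn, giving each vertex $x$ the first of the colors
\[
p(x),\quad p(x)+1,\quad \ldots,\quad p(x)+k-1
\]
that has not yet been given to a neighbor. This yields a Borel proper coloring $g[p]$. Let $\Ball(x)$ be the ball of radius $k$ around $x$. Induction along $I_1,\ldots,I_k$ shows that:
\begin{enumerate}[label=(G\arabic*)]
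\item\label{G:local} $g[p](x)$ depends only on the restriction of $p$ to $\Ball(x)$; and
\item\label{G:shift} $g[p+1]=g[p]+1$.
\end{enumerate}

\subsection{Choosing the preferences}

Let $W_1,\ldots,W_n$ be the fibers of $c_{2k}$. They partition $V$, and for each $i$ the balls $\Ball(v)$, $v\in W_i$, are pairwise disjoint. Set $\Omega\defeq\Z_k^n$.

We define a Borel map $\lambda\colon V\to\Z_k$ on $W_1,\ldots,W_n$ in turn. Once $\lambda$ is known on $W_1\cup\dots\cup W_i$, where $0\leq i\leq n$, put, for $s\in\Omega$ and $\alpha\in\Z_k$,
\[
p_{i,s}(v)\defeq\begin{cases}\lambda(v)&\text{if } v\in W_j,\ j\leq i;\\ s_j&\text{if } v\in W_j,\ j>i,\end{cases}
\qquad\quad
X_i^\alpha\defeq\{(x,s)\in V\times\Omega: g[p_{i,s}](x)=\alpha\}.
\]
Thus $X_i^\alpha$ records the ways in which a vertex can still receive the color $\alpha$ after $i$ rounds.

To define $\lambda$ on $W_i$, associate to each $v\in W_i$ the $k\times k$ matrix
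\[
M_v(\alpha,\beta)\defeq\left|\{(x,s)\in X_{i-1}^\alpha: x\in\Ball(v)\text{ and } s_i=\beta\}\right|.
\]
The balls have bounded size, so only finitely many matrices occur. Consider the $k$-element subsets of $W_i$ whose members lie in one component and share one matrix. By Lemma~\ref{lemma:families}, there is a Borel maximal disjoint family of such sets, which we call \emphd{teams}. Let $\lambda$ map each team bijectively onto $\Z_k$, and let $\lambda=0$ on the set $Z_i$ of vertices of $W_i$ that belong to no team. By maximality, a component contains fewer than $k$ vertices of $Z_i$ with any given matrix. Hence $Z_i$ is finite in every component.

\begin{lemma}\label{lemma:round}
If $Z_i=\varnothing$, then $X_{i-1}^\alpha\approx X_i^\alpha$ for every color $\alpha$.
\end{lemma}

\begin{proof}
Let $v\in W_i$ and $x\in\Ball(v)$. Then $\Ball(x)\cap W_i=\{v\}$, so \ref{G:local} gives $g[p_{i,s}](x)=g[p_{i-1,s'}](x)$, where $s'$ is $s$ with its $i$-th entry replaced by $\lambda(v)$. Therefore $\Ball(v)\times\Omega$ contains exactly
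\[
\sum_{\beta\in\Z_k}M_v(\alpha,\beta)\ \text{ points of } X_{i-1}^\alpha
\qquad\text{and}\qquad
k\cdot M_v(\alpha,\lambda(v))\ \text{ points of } X_i^\alpha.
\]
Sum over a team $T$ with common matrix $M$. Since $\lambda$ takes each value once on $T$, both totals equal $k\sum_\beta M(\alpha,\beta)$. So we can match $X_{i-1}^\alpha$ with $X_i^\alpha$ inside the finite set $\bigcup_{v\in T}\Ball(v)\times\Omega$. These finite sets are pairwise disjoint, and each lies over a single component. If $(x,s)$ is in none of them, then $\Ball(x)$ misses $W_i$, and by \ref{G:local} we have $(x,s)\in X_{i-1}^\alpha$ if and only if $(x,s)\in X_i^\alpha$. On such points we use the identity.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{theo:main}}

Lemma~\ref{lemma:smooth} colors the components that meet $Z_1\cup\dots\cup Z_n$. Restricting the construction to the other components, we may assume that every $Z_i$ is empty. Let $g\defeq g[\lambda]$. By \ref{G:shift}, adding $1$ to every entry of $s$ maps $X_0^\alpha$ onto $X_0^{\alpha+1}$. Together with Lemma~\ref{lemma:round}, this gives
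\[
g^{-1}(\alpha)\times\Omega\,=\,X_n^\alpha\,\approx\,X_0^\alpha\,\approx\,X_0^{\alpha+1}\,\approx\,X_n^{\alpha+1}\,=\,g^{-1}(\alpha+1)\times\Omega.
\]
By Lemma~\ref{lemma:cancel}, $g^{-1}(\alpha)\approx g^{-1}(\alpha+1)$ for all $\alpha$, so $g$ is Borel-equitable. \qed

\section{Proof of the stable version}\label{sec:stable}

\begin{assum}[for \S\ref{sec:stable}]
We keep $G$, $V$, and $k$ as in \S\ref{sec:main} and let $H\supseteq G$ be a Borel graph of finite maximum degree on $V$. The words ``proper,'' ``adjacent,'' and ``neighbor'' refer to $G$. A ``component'' is a component of $H$, and an ``ergodic measure'' is an ergodic $H$-invariant probability measure.
\end{assum}

\subsection{Reduction to ergodic measures}

The graph $H$ lets us prove both parts of Theorem~\ref{theo:stable} at once.

\begin{prop}\label{prop:H}
For every Borel proper $k$-coloring $f$, there is a Borel proper $k$-coloring $g$ that has pairwise $H$-equidecomposable color classes and satisfies \eqref{eq:stable} for all ergodic measures $\mu$.
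\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:stable} from Proposition~\ref{prop:H}]
For (b), take $H=G$. In (a), $\mu$ is atomless because $G$ is aperiodic. By the isomorphism theorem for measures \cite[Theorem 17.41]{Kec}, we may identify $(V,\mu)$ with the circle under Lebesgue measure. Let $T$ be an irrational rotation and obtain $H$ by adding to $G$ all edges $\{x,Tx\}$. Since $\mu$ is invariant under both $G$ and $T$, it is $H$-invariant, and it is ergodic because $T$ is. Now apply the proposition.
\end{proof}

We use two standard properties of an ergodic measure $\mu$.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:transport} If vertices send nonnegative amounts of mass to vertices of their own components in a Borel way, then the mass sent and the mass received have the same integral.
\item\label{M:often} A null Borel set misses almost every component. A Borel set of positive measure has infinitely many vertices in almost every component.
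\end{enumerate}
Here \ref{M:transport} is the mass transport form of invariance (see \cite{KM}), and it implies the first half of \ref{M:often}. The second half follows from ergodicity and the last assertion of Lemma~\ref{lemma:smooth}.

Given a $k$-coloring $h$, call a set $S\in[H]^{<\infty}$ \emphd{rainbow} if $h$ maps it bijectively onto $\Z_k$. For Borel $h$, fix a Borel maximal disjoint family of rainbow sets, and let $L(h)$ be the set of vertices it leaves uncovered.

\begin{lemma}\label{lemma:rainbow}
For every ergodic measure $\mu$, we have $\mu(L(h))\leq k\cdot\disc_\mu(h)$.
\end{lemma}

\begin{proof}
By maximality and \ref{M:often}, $L(h)\cap h^{-1}(\alpha)$ is null for some color $\alpha$. Then \ref{M:transport} gives $\mu(L(h))=1-k\mu(h^{-1}(\alpha))$.
\end{proof}

\subsection{Finding an improvement}

Fix a Borel proper $k$-coloring $g$ and an ergodic measure $\mu$. A color is \emphd{light} if its class has measure less than $1/k$, and \emphd{heavy} if its class has measure greater than $1/k$. Let $e_\alpha$, $\alpha\in\Z_k$, be the standard basis of $\mathbb R^k$. A \emphd{recoloring} of a finite set $S$ is a proper coloring $g'$ that equals $g$ outside $S$. Its \emphd{effect} is the vector $\sum_{x\in S}(e_{g'(x)}-e_{g(x)})$.

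The next proof follows the scheme of \cite{KK,KKMS}, which is the source of the digraph on colors and of solo neighbors; compare \cite[\S3.A]{BC}. We carry out both counts by mass transport, the first with weights like those in \cite{KKOre}.

\begin{lemma}\label{lemma:improve}
If $g$ is not $\mu$-equitable, then almost every component contains a set of at most $3k-3$ vertices that has a recoloring with effect
\begin{equation}\label{eq:effect}
e_\alpha+e_\gamma-e_\beta-e_{\beta'},
\end{equation}
where $\alpha$ is light, $\beta$ and $\beta'$ are heavy and possibly equal, and $\gamma$ is arbitrary.
\end{lemma}

\begin{proof}
A \emphd{move} is a recoloring of a set of at most three vertices that induces a connected subgraph of $G$. Its \emphd{type} consists of the size of this set and the effect. There are finitely many types. By \ref{M:often}, after discarding a null union of components, we may assume that every type that occurs at all occurs infinitely often in each component. Only finitely many moves touch a given finite set. Hence any finite list of occurring types can be realized, in any component, on a separated family of sets. The corresponding moves can be made simultaneously, and their effects add up.

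Draw an arrow $\delta\to\delta'$ if some move on at most two vertices has effect $e_{\delta'}-e_\delta$. Let $\cA$ be the set of colors from which a light color can be reached along arrows, and let $\cB$ be the set of colors that can be reached from a heavy one. Paths of length zero are allowed.

If $\cA$ meets $\cB$, then a path of at most $k-1$ arrows leads from a heavy color $\beta$ to a light color $\alpha$. It gives a recoloring of at most $2k-2$ vertices with effect $e_\alpha-e_\beta$, which is \eqref{eq:effect} with $\gamma=\beta'=\beta$.

So assume that $\cA\cap\cB=\varnothing$, and put $a\defeq|\cA|$, $b\defeq|\cB|$, $A\defeq g^{-1}(\cA)$, and $B\defeq g^{-1}(\cB)$. The set $\cA$ contains a light color and no heavy one, and the reverse holds for $\cB$, so
\begin{equation}\label{eq:AB}
\mu(A)<a/k\qquad\text{and}\qquad\mu(B)>b/k.
\end{equation}
No arrow enters $\cA$ or leaves $\cB$. Considering one-vertex moves, we see that each vertex outside $A$ has neighbors of all colors in $\cA$, and each vertex in $B$ has neighbors of all colors outside $\cB$. Call a neighbor $y$ of $x$ a \emphd{solo neighbor} of $x$ if no other neighbor of $x$ has the color $g(y)$.

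\begin{claim}\label{claim:a}
We have $a>k/2$, and hence $a>b$.
\end{claim}

\begin{proof}
Suppose $a\leq k/2$. For each $\delta\in\cA$, let every $x\notin A$ divide one unit of mass equally among its neighbors of color $\delta$. We check that each $y\in A$ receives at most $k-a$.

If $y$ is a solo neighbor of no vertex outside $A$, it receives at most $(k-1)/2\leq k-a$. Otherwise, let $y$ be a solo neighbor of $x\notin A$. Then $y$ has a neighbor of every color $\delta\in\cA\setminus\{g(y)\}$, or else giving $y$ the color $\delta$ and $x$ the color $g(y)$ would produce an arrow $g(x)\to\delta$ entering $\cA$. So $y$ has at most $k-a$ neighbors outside $A$, and each sends it at most $1$.

By \ref{M:transport}, $a(1-\mu(A))\leq(k-a)\mu(A)$, contradicting \eqref{eq:AB}.
\end{proof}

\begin{claim}\label{claim:y}
Some $y\in A$ is a solo neighbor of two distinct nonadjacent vertices $x$, $x'\in B$.
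\end{claim}

\begin{proof}
Suppose $x\in B$ has $d(x)$ neighbors in $B$ and $\sigma(x)$ solo neighbors in $A$. It has a neighbor of each of the $k-b$ colors outside $\cB$, and a second neighbor in $a-\sigma(x)$ of the colors of $\cA$. Thus
\[
d(x)+(k-b)+(a-\sigma(x))\leq k-1.
\]
This gives both $d(x)+1\leq b$ and $\sigma(x)\geq d(x)+1+a-b$. Let $x$ send $1/(d(x)+1)$ to each of its solo neighbors in $A$. Since $a>b$, it sends at least $1+(a-b)/b=a/b$ in total. By \eqref{eq:AB}, $(a/b)\mu(B)>\mu(A)$, so by \ref{M:transport} some $y\in A$ receives more than $1$. The vertices sending mass to $y$ cannot form a clique, because a member of an $m$-clique in $B$ sends it at most $1/m$.
\end{proof}

Take $x$, $x'$, and $y$ as in Claim~\ref{claim:y}. As $y$ has at most $k-3$ other neighbors, some color $\gamma\neq g(y)$ appears on none of them. Giving $x$ and $x'$ the color $g(y)$ and $y$ the color $\gamma$ is a move with effect $e_{g(y)}+e_\gamma-e_{g(x)}-e_{g(x')}$. Combine its type with the types along shortest paths of arrows from heavy colors to $g(x)$ and to $g(x')$, and from $g(y)$ to a light color. The total effect has the form \eqref{eq:effect}. The first two paths lie in $\cB$ and the third in $\cA$, so the number of vertices involved is at most
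\[
3+4(b-1)+2(a-1)\,\leq\,3(a+b)-3\,\leq\,3k-3.\qedhere
\]
\end{proof}

\subsection{Finishing the proof of Proposition~\ref{prop:H}}

We measure progress against an auxiliary coloring $t$ that is balanced but need not be proper. A \emphd{state} is a pair $(g,t)$ of $k$-colorings with $g$ proper. Its \emphd{defects} are the vertices $x$ with $g(x)\neq t(x)$. Let $S\in[H]^{<\infty}$ have at most $3k$ elements. A \emphd{repair} on $S$ replaces $(g,t)$ by a state $(g',t')$ such that:
\begin{itemize}
\item $(g',t')$ equals $(g,t)$ outside $S$;
\item $t'$ arises from $t$ by permuting its values on $S$; and
\item $S$ contains fewer defects than before.
\end{itemize}
Whether $S$ admits a repair depends only on the values of $g$ and $t$ on $S$ and its neighbors.

Start with $g_0\defeq f$, and let $t_0=f$ outside $L(f)$. Inside $L(f)$, take a Borel maximal disjoint family of $k$-element sets from $[H]^{<\infty}$ and let $t_0$ map each of them bijectively onto $\Z_k$. Only finitely many vertices in each component remain, and we let $t_0=0$ on them.

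By Lemma~\ref{lemma:families}, there are Borel families $\mathcal S_0,\mathcal S_1,\ldots$, each separated in $H$, such that every member of $[H]^{<\infty}$ lies in infinitely many of them. Obtain $(g_{m+1},t_{m+1})$ from $(g_m,t_m)$ by making a repair on every $S\in\mathcal S_m$ that admits one. Since $\mathcal S_m$ is separated, the result is again a Borel state. Let $R_m$ be the union of the sets repaired at this step, and let $D_m$ be the set of defects of $(g_m,t_m)$.

Let $U$ be the union of the components in which every vertex lies in only finitely many $R_m$. Define a Borel state $(g,t)$ as the eventual value of $(g_m,t_m)$ on $U$, and as $(g_0,t_0)$ elsewhere. No set $S\subseteq U$ admits a repair of $(g,t)$, since it would otherwise be repaired at all sufficiently late steps $m$ with $S\in\mathcal S_m$.

Now let $\mu$ be any ergodic measure. By \ref{M:transport} and \ref{M:often}, $\disc_\mu(t_0)=0$. A repair only permutes the values of the second coloring, and it removes at least one defect from a set of at most $3k$ vertices. So \ref{M:transport} yields, for all $m$,
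\[
\disc_\mu(t_m)=0\qquad\text{and}\qquad\mu(R_m)\leq3k\left(\mu(D_m)-\mu(D_{m+1})\right).
\]
Since $D_0\subseteq L(f)$, Lemma~\ref{lemma:rainbow} gives
\begin{equation}\label{eq:total}
\dist_\mu(f,g)\,\leq\,\sum_{m=0}^\infty\mu(R_m)\,\leq\,3k\cdot\mu(D_0)\,\leq\,3k^2\cdot\disc_\mu(f).
\end{equation}
By the Borel--Cantelli lemma and \ref{M:often}, $U$ is conull. It follows that $\disc_\mu(t)=0$.

\begin{claim}\label{claim:equitable}
The coloring $g$ is $\mu$-equitable.
\end{claim}

\begin{proof}
Suppose not. Every class of $t$ has measure $1/k$. Hence, for each heavy color $\beta$ of $g$, the defects $z$ with $g(z)=\beta$ have positive measure. Likewise, for each light color $\alpha$, so do the defects $w$ with $t(w)=\alpha$. By Lemma~\ref{lemma:improve} and \ref{M:often}, some component in $U$ therefore contains:
\begin{itemize}
\item a set $S_0$ of at most $3k-3$ vertices with a recoloring $g'$ of effect \eqref{eq:effect}; and
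\item distinct defects $z$, $z'$, $w\notin S_0$ with $g(z)=\beta$, $g(z')=\beta'$, and $t(w)=\alpha$.
\end{itemize}
Let $S\defeq S_0\cup\{z,z',w\}$ and let $q$ be the number of defects in $S$. Then $\sum_{x\in S}(e_{g(x)}-e_{t(x)})$ is a sum of $2q$ signed basis vectors, three of which are $e_\beta$, $e_{\beta'}$, and $-e_\alpha$. Adding \eqref{eq:effect} cancels these three and introduces one more, so
\[
\Big\|\sum_{x\in S}\left(e_{g'(x)}-e_{t(x)}\right)\Big\|_1\leq2q-2.
\]
Thus the values of $t$ on $S$ can be permuted so as to agree with $g'$ at all but at most $q-1$ vertices. This is a repair on $S\subseteq U$, a contradiction.
\end{proof}

By Claim~\ref{claim:equitable}, Lemma~\ref{lemma:rainbow}, and \ref{M:often}, the union $Y$ of the components that meet $L(g)$ is null for every ergodic measure. The set $V\setminus Y$ has a Borel partition into rainbow sets, so the color classes of $g$ are pairwise $H$-equidecomposable there. On $Y$, replace $g$ by a Borel-equitable coloring of $G[Y]$ given by Theorem~\ref{theo:main}. This does not affect \eqref{eq:total}, and so Proposition~\ref{prop:H} and Theorem~\ref{theo:stable} follow. \qed

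\begin{thebibliography}{KKMS10}

\bibitem[Ber21]{Ber} A. Bernshteyn, \emph{Borel fractional colorings of Schreier graphs}, arXiv:2105.11557 (2021).

\bibitem[BC21]{BC} A. Bernshteyn and C.T. Conley, \emph{Equitable colourings of Borel graphs}, Forum Math. Pi \textbf{9} (2021), e12; arXiv:1908.10475.

\bibitem[Che18]{Chen} R. Chen, \emph{Decompositions and measures on countable Borel equivalence relations}, arXiv:1801.02767 (2018).

\bibitem[DeB26]{DeB} L. DeBiasio, \emph{A shortcut to the Hajnal--Szemer\'edi theorem}, arXiv:2612.15724 (2026).

\bibitem[DKM19]{DKM} J. Deurer, F. Kuhn, and Y. Maus, \emph{Deterministic distributed dominating set approximation in the CONGEST model}, arXiv:1905.10775 (2019).

\bibitem[DWW51]{DWW} A. Dvoretzky, A. Wald, and J. Wolfowitz, \emph{Elimination of randomization in certain statistical decision procedures and zero-sum two-person games}, Ann. Math. Statist. \textbf{22} (1951), 1--21.

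\bibitem[GHK17]{GHK} M. Ghaffari, D.G. Harris, and F. Kuhn, \emph{On derandomizing local distributed algorithms}, arXiv:1711.02194 (2017).

\bibitem[HS70]{HS} A. Hajnal and E. Szemer\'edi, \emph{Proof of a conjecture of P. Erd\H{o}s}, in: Combinatorial Theory and Its Applications, II, North-Holland, 1970, 601--623.

\bibitem[HLS14]{HLS} H. Hatami, L. Lov\'asz, and B. Szegedy, \emph{Limits of locally-globally convergent graph sequences}, Geom. Funct. Anal. \textbf{24} (2014), 269--296; arXiv:1205.4356.

\bibitem[Kec95]{Kec} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KM04]{KM} A.S. Kechris and B.D. Miller, \emph{Topics in Orbit Equivalence}, Springer, 2004.

\bibitem[KST99]{KST} A.S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[KK08a]{KK} H.A. Kierstead and A.V. Kostochka, \emph{A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring}, Combin. Probab. Comput. \textbf{17} (2008), 265--270.

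\bibitem[KK08b]{KKOre} H.A. Kierstead and A.V. Kostochka, \emph{An Ore-type theorem on equitable coloring}, J. Combin. Theory Ser. B \textbf{98} (2008), 226--234.

\bibitem[KKMS10]{KKMS} H.A. Kierstead, A.V. Kostochka, M. Mydlarz, and E. Szemer\'edi, \emph{A fast algorithm for equitable coloring}, Combinatorica \textbf{30} (2010), 217--224.

\bibitem[NP26]{NP} A. Nir and D. Peleg, \emph{Distributed algorithms for near-equitable coloring}, arXiv:2608.02910 (2026).

\bibitem[PS08]{PS} S. Pemmaraju and A. Srinivasan, \emph{The randomized coloring procedure with symmetry-breaking}, in: Proceedings of ICALP 2008, Springer, 2008.

\bibitem[Tar49]{Tar} A. Tarski, \emph{Cardinal Algebras}, Oxford University Press, 1949.

\end{thebibliography}

\end{document}
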